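\documentclass{amsart}
\usepackage{amssymb}

\newcommand\C{\mathbb{C}}
\newcommand\Q{\mathbb{Q}}
\newcommand\Qbar{\overline{\mathbb{Q}}}
\newcommand\Z{\mathbb{Z}}
\newcommand\F{\mathbb{F}}
\newcommand\A{\mathbb{A}}
\newcommand\Sp{\mathbb{S}}
\newcommand\RR{\mathcal{R}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ad}{Ad}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{On singular points of character varieties of two-bridge knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the $\PSL_2$-character variety of every two-bridge knot has smooth reduction modulo $2$. Consequently, every point at which two components of nonabelian characters meet is nonintegral at all primes above $2$ and detects an essential surface. This was known for one family of double twist knots and for components that come from the trefoil. We also show that the eigenvalue of the longitude is \'etale modulo $2$. We deduce that for all but finitely many Dehn surgeries on a two-bridge knot, including every non-boundary slope with numerator divisible by $4$, all irreducible representations are infinitesimally rigid.
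\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a knot in $\Sp^3$ with group $\Gamma$. The characters of the nonabelian representations $\Gamma\to\SL_2(\C)$ form an algebraic set $X(K)$, which is a double cover of its $\PSL_2(\C)$-counterpart $Y(K)$. By the work of Culler and Shalen \cite{CS}, a nontrivial action of $\Gamma$ on a tree produces an essential surface in the exterior of $K$. Such actions arise from the ideal points of $X(K)$, and also from algebraic points at which some trace is not an algebraic integer (see \cite{SZ}). Ideal points are part of the geometry of $X(K)$. It is much less clear whether that geometry singles out any points of the second kind.

In this paper $K$ is a two-bridge knot, so that $X(K)$ and $Y(K)$ are affine plane curves. These curves are often reducible, for instance because of an extra symmetry of $K$ \cite{Oh} or an epimorphism onto another knot group \cite{ORS}. Macasieb, Petersen and van Luijk \cite{MPL} determined their components for the double twist knots $J(k,l)$, and found two components for the hyperbolic knots $J(2n,2n)$. Chu \cite{Chu} discovered that these two components meet only in nonintegral points, which detect a Seifert surface. Very recently Bailly-Hall, Chu, Dovgodko, Ganguly, Kang and Sun \cite{BCD} treated the hyperbolic two-bridge knots whose groups surject onto the trefoil group. They proved that the component coming from the trefoil meets the other components only in nonintegral points.

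These results leave open whether components always meet in nonintegral points. Our first theorem shows that they do, for every two-bridge knot and every pair of components. It also covers the singular points of a single component, and it names the primes responsible.

\begin{theorem}\label{mainone}
Let $K$ be any two-bridge knot, with meridian $\mu$. Let $\chi$ be a singular point of $X(K)$ or $Y(K)$, for instance a point that lies on two irreducible components. Then $\chi$ is defined over $\Qbar$, and $\chi(\mu)^2$ has negative valuation at every prime above $2$. At each of these primes, $\chi$ detects an essential surface with nonempty boundary.
\end{theorem}

The reason is a statement in characteristic $2$. The curve $Y(K)$ is the zero set of Riley's polynomial $\Phi\in\Z[u,v]$, where $u=2-\tr ab^{-1}$ and $v=2-\tr ab$ for the standard generators $a,b$ of $\Gamma$. Adjoining the square $m$ of an eigenvalue of the meridian gives a curve $Z(K)$ over $\Z$. The corresponding eigenvalue $L$ of the longitude is a regular function on $Z(K)$ (see \S\ref{standard}).

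\begin{theorem}\label{maintwo}
Let $K$ be any two-bridge knot.
\begin{enumerate}
\item The affine curve $\Phi=0$ over $\F_2$ is smooth, and $u$ is \'etale on it.
\item The reduction of $Z(K)$ modulo $2$ is smooth, and $L$ is \'etale on it.
\end{enumerate}
\end{theorem}

The second part has consequences for closed manifolds. Let $N(n/d)$ be the result of $n/d$-surgery on $K$, with $n$ and $d$ coprime and $d\geq1$. We call the slope $n/d$ \emph{rigid} if
\[
H^1\big(\pi_1(N(n/d)),\Ad\rho\big)=0
\]
for every irreducible representation $\rho\colon\pi_1(N(n/d))\to\PSL_2(\C)$. Conditions of this kind occur as hypotheses in the study of the asymptotics of quantum invariants \cite{CM} and of the dimensions of skein modules \cite{DKS}. The second of these papers studies reducedness for surgeries on the figure-eight knot and on the two-bridge torus knots. March\'e and Maurin \cite{MM} proved, for $\SL_2(\C)$, that all but finitely many fillings of a knot manifold have this property provided that certain hypotheses hold. One of them is that no singular point of the character variety restricts to a torsion point on the boundary. Theorem \ref{mainone} rules out such points on $X(K)$. We obtain an unconditional result, together with a family of slopes that does not depend on the knot.

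\begin{theorem}\label{mainthree}
Let $K$ be any two-bridge knot.
\begin{enumerate}
\item If $4$ divides $n$ and $n/d$ is not a boundary slope, then $n/d$ is rigid. In particular this holds whenever $4$ divides $n$ and $d>1$.
\item All but finitely many slopes are rigid.
\end{enumerate}
\end{theorem}

The condition modulo $4$ cannot be dropped. In Proposition \ref{examples} we give non-boundary slopes that are not rigid, both with $n$ odd and with $n\equiv2\pmod4$. The proof of the first part also yields arithmetic information.

\begin{theorem}\label{mainfour}
Let $K$, $n$ and $d$ be as in Theorem \ref{mainthree}(1). For every irreducible representation $\rho\colon\pi_1(N(n/d))\to\PSL_2(\C)$, the squares of the traces of $\rho$ generate a number field of odd discriminant. In particular, if $N(n/d)$ is hyperbolic, then its invariant trace field has odd discriminant.
\end{theorem}

Our proof of Theorem \ref{mainthree}(2) does not list the exceptional slopes, and we do not know the answer to the following.

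\begin{question}
Is there a two-bridge knot for which some slope $\pm1/d$ is not rigid?
\end{question}

The method comes from \cite{MPL}. There the trace of the meridian is abandoned in favor of traces of loops around the two twist regions. A hypothetical singular point is then confronted with polynomial identities between these traces, and is excluded by comparing valuations. For odd $k$ a prime above $2$ suffices. We keep both steps. For a general two-bridge knot the variables no longer separate, and the identity we use is a Markoff equation between the traces of three loops. Singular points now do exist, and what the valuations show is that they are not integral.

The description of two-bridge knot groups by Markoff triples is not new; see \cite{Bow}, \cite{ASWY}, \cite{ORS} and \cite{Che}. We derive the form that we need from scratch. Reduction modulo $2$ was already used by Riley \cite{Ri1} for parabolic representations, that is, on the single line $u+v=0$.

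In \S\ref{prelim} we collect background on two-bridge knots, valuations and Christoffel words. The standard model and the function $L$ are described in \S\ref{standard}, and the Markoff equation is obtained in \S\ref{markoff}. Theorems \ref{mainone} and \ref{maintwo} are proved in \S\ref{smooth}. Finally, \S\ref{surgery} contains the proofs of Theorems \ref{mainthree} and \ref{mainfour} and the examples.

\section{Preliminaries}\label{prelim}

\subsection{Two-bridge knots}

Up to mirror image, every nontrivial two-bridge knot is a knot $K=K(p,q)$ with $p$ and $q$ coprime odd integers and $0<q<p$. Passing to the mirror image only changes the signs of slopes, so we fix such a knot. Its group is
\[
\Gamma=\langle\,a,b\mid wa=bw\,\rangle,\qquad
w=a^{e_1}b^{e_2}\cdots a^{e_{p-2}}b^{e_{p-1}},\qquad e_i=(-1)^{\lfloor iq/p\rfloor}.
\]
For $0<i<p$ we have $\lfloor iq/p\rfloor+\lfloor(p-i)q/p\rfloor=q-1$, so $e_i=e_{p-i}$. Hence the word $\overline w$ obtained by reading $w$ backwards is also the word obtained by exchanging $a$ and $b$. The sum $e=e_1+\dots+e_{p-1}$ is even. A meridian and a preferred longitude are given by
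\[
\mu=a,\qquad \lambda=\overline w\,w\,a^{-2e}
\]
(see \cite{Ri1}). The slope $n/d$ is that of $\mu^n\lambda^d$, and $\pi_1(N(n/d))$ is the quotient of $\Gamma$ by the normal closure of this element.

A \emph{boundary slope} is the slope of the boundary of an essential surface in the exterior of $K$. Hatcher and Thurston \cite{HT} showed that $K$ has only finitely many boundary slopes and that they are even integers.

\subsection{Valuations and essential surfaces}

A \emph{dyadic valuation} is a valuation $\nu$ on $\Qbar$ with $\nu(2)=1$. Its residue field has characteristic $2$. So if a function on an affine scheme over $\Z$ becomes a unit modulo $2$, then it has valuation $0$ at every point with $\nu$-integral coordinates.

The next lemma is standard, and explains what we mean by detecting a surface.

\begin{lemma}\label{tree}
Let $E$ be a field with a discrete valuation $\nu$. Let $\rho\colon\Gamma\to\SL_2(E)$ be a representation for which $\rho(\mu)$ and $\rho(\lambda)$ are upper triangular, with upper left entries $M$ and $L$. If $\nu(M)\neq0$, then there is an essential surface dual to the action of $\Gamma$ on the tree of $\SL_2(E)$. It has nonempty boundary, and its slope $n/d$ is determined by $n\nu(M)+d\nu(L)=0$.
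\end{lemma}

\begin{proof}
An element fixes a vertex if and only if its eigenvalues have valuation $0$, so $\mu$ fixes no vertex. By \cite[\S2]{CS} there is an essential surface such that the fundamental group of each of its components, and of each complementary region, fixes a vertex. If the surface were closed, then $\mu$ would fix a vertex. A boundary curve $\mu^n\lambda^d$ does fix a vertex, so $\nu(M^nL^d)=0$.
\end{proof}

\subsection{Traces and Christoffel words}\label{words}

Let $S$ and $T$ be matrices of determinant $1$. The trace of any word in $S$ and $T$ is given by a universal polynomial with integer coefficients in $\tr S$, $\tr T$ and $\tr ST^{-1}$. We also need Fricke's identity
\begin{equation}\label{fricke}
(\tr S)^2+(\tr T)^2+(\tr ST)^2-\tr S\,\tr T\,\tr ST=2+\tr[S,T].
\end{equation}

The \emph{Christoffel word} of $q/p$ is the word $c=c_1\cdots c_p$ with $c_i=T$ if $\lfloor iq/p\rfloor>\lfloor(i-1)q/p\rfloor$ and $c_i=S$ otherwise. It contains $q$ letters $T$ and $p-q$ letters $S$. It has a factorization $c=c'c''$ in which the pair $(c',c'')$ is obtained from $(S,T)$ by a sequence of moves
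\[
(g,h)\mapsto(g,gh),\qquad(g,h)\mapsto(gh,h)
\]
(see \cite[Part I, Ch.~3]{BLRS}). These moves preserve the commutator up to conjugacy, and they take bases of the free group to bases.

\section{The standard model and the longitude}\label{standard}

Over the ring $\Z[M^{\pm1},u]$ we set
\[
A=\begin{pmatrix}M&1\\0&M^{-1}\end{pmatrix},\qquad
B=\begin{pmatrix}M&0\\u&M^{-1}\end{pmatrix},
\]
and
\[
m=M^2,\qquad x=M+M^{-1},\qquad s=M-M^{-1},\qquad v=2-m-m^{-1}-u.
\]
Then $\tr AB^{-1}=2-u$ and $\tr AB=2-v$, while $u+v=4-x^2=-s^2$. We have $\tr[A,B]=2-uv$, so a specialization of the pair $(A,B)$ is irreducible exactly when $uv\neq0$.

Let $W=(w_{ij})$ and $\overline W$ be the matrices obtained by substituting $A$ and $B$ into $w$ and $\overline w$. Define
\[
F=w_{11}-sw_{12},\qquad
I=A-B^{-1}=\begin{pmatrix}s&1\\u&-s\end{pmatrix},\qquad
J=A-B=\begin{pmatrix}0&1\\-u&0\end{pmatrix}.
\]
Direct multiplication gives
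\begin{equation}\label{IJ}
\begin{gathered}
I^2=-v,\qquad J^2=-u,\qquad IJ=-JI,\\
IA=BI,\qquad IB=AI,\qquad JA=B^{-1}J,\qquad JB=A^{-1}J.
\end{gathered}
\end{equation}
In particular $IW=\overline WI$. The following lemma is due to Riley \cite{Ri2}.

\begin{lemma}\label{riley}
The following statements hold.
\begin{enumerate}
\item We have $w_{21}=uw_{12}$ and $WA-BW=F\cdot J$.
\item Both $F$ and $Mw_{12}$ lie in $\Z[m^{\pm1},u]$. As a polynomial in $u$, the element $F$ has degree $(p-1)/2$ and leading coefficient $\pm1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Transposition followed by conjugation by $\operatorname{diag}(1,u)$ is an anti-automorphism that exchanges $A$ and $B$. It therefore fixes $W$, which says that $w_{21}=uw_{12}$. The formula for $WA-BW$ follows by multiplying out.

The matrix $W$ is a product of $(p-1)/2$ factors
\[
A^{i}B^{j}=\begin{pmatrix}M^{i+j}+iju&iM^{-j}\\jM^{-i}u&M^{-i-j}\end{pmatrix},\qquad i,j\in\{\pm1\}.
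\]
In each factor the diagonal entries are even in $M$ and the other entries are odd. In each factor the coefficient of $u$ has upper left entry $\pm1$ and second column zero. Both properties pass to the product, the second one for the coefficient of $u^{(p-1)/2}$. This proves (2).
\end{proof}

Every nonabelian representation $\Gamma\to\SL_2(\C)$ is conjugate to a specialization of $a\mapsto A$, $b\mapsto B$ at a zero of $F$, and every zero of $F$ gives a nonabelian representation (see \cite{Ri2} or \cite[\S2.2]{MPL}). Moreover, $F$ is a polynomial $\Phi(u,v)$ in $u$ and $v$, as we will see again in Proposition \ref{markoffeq}. Thus $Y(K)\subset\A^2(u,v)$ is the zero set of $\Phi$, and $X(K)\subset\A^2(x,u)$ is the zero set of $\Phi(u,4-x^2-u)$.

\begin{definition}
We set $\RR=\Z[m^{\pm1},u]/(F)$ and $Z(K)=\operatorname{Spec}\RR$.
\end{definition}

By Lemma \ref{riley}, the matrices $A$ and $B$ define a representation $\rho$ of $\Gamma$ over $\RR[M]=\Z[M^{\pm1},u]/(F)$, which is a free $\RR$-module of rank $2$.

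\begin{proposition}\label{longitude}
The matrix $\rho(\lambda)$ is upper triangular. Its upper left entry is
\begin{equation}\label{Leq}
L=-v\,m^{-1-e}\,(Mw_{12})^2,
\end{equation}
and this is a unit of $\RR$. For all integers $n,d$ we have
\begin{equation}\label{periph}
\rho(\mu^n\lambda^d)=\begin{pmatrix}\Lambda&g\\0&\Lambda^{-1}\end{pmatrix},
\qquad\text{with }\Lambda=M^nL^d\text{ and }sg=\Lambda-\Lambda^{-1}.
\end{equation}
\end{proposition}

\begin{proof}
Let $\mathbf e$ be the first standard basis vector. Modulo $F$ we have $w_{11}=sw_{12}$, and we always have $w_{21}=uw_{12}$. Hence $W\mathbf e=w_{12}I\mathbf e$, and
\[
\overline WW\mathbf e=w_{12}\overline WI\mathbf e=w_{12}IW\mathbf e=w_{12}^2I^2\mathbf e=-vw_{12}^2\,\mathbf e.
\]
This gives \eqref{Leq}. The element $L$ lies in $\RR$ by Lemma \ref{riley}(2). It is a unit in $\RR[M]$ because $\det\rho(\lambda)=1$, so it is a unit in $\RR$. The last equation in \eqref{periph} expresses that $\rho(\mu^n\lambda^d)$ commutes with $A$.
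\end{proof}

\section{A Markoff equation for the character variety}\label{markoff}

We now pass to the coordinates $u$ and $v$, which are algebraically independent, and write $\Phi$ as a single trace. Choose square roots $\xi$ of $u$ and $\eta$ of $v$ in an algebraic closure of $\Q(M,u)$, and put
\[
S=-\eta^{-1}IA,\qquad T=-\xi^{-1}JA.
\]
These matrices have determinant $1$. Since $\tr IA=-v$, $\tr JA=-u$ and $\tr IJ=0$, we have
\begin{equation}\label{STtraces}
\tr S=\eta,\qquad\tr T=\xi,\qquad\tr ST^{-1}=0,\qquad\tr ST=\xi\eta.
\end{equation}

\begin{lemma}\label{tracec}
The Christoffel word $c$ of $q/p$ in these matrices satisfies $\tr c=\pm\xi F$.
\end{lemma}

\begin{proof}
Let $H_i=J$ if $c_i=T$ and $H_i=I$ otherwise. Exactly $\lfloor iq/p\rfloor$ of the matrices $H_1,\dots,H_i$ equal $J$. By \eqref{IJ}, conjugation by $H_1\cdots H_i$ therefore sends $A$ to $B^{e_i}$ if $i$ is odd and to $A^{e_i}$ if $i$ is even, where $e_p=(-1)^q=-1$. Moving all the $H_i$ to the right, we find
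\[
H_1A\,H_2A\cdots H_pA=\overline W\,B^{-1}\,H_1\cdots H_p.
\]
As $p-q$ is even and $q$ is odd, we have $H_1\cdots H_p=\pm\eta^{p-q}\xi^{q-1}J$. Thus $c=\pm\xi^{-1}\overline WB^{-1}J$. Conjugation by $I$ takes this matrix to $\mp\xi^{-1}WA^{-1}J$. Finally,
\[
A^{-1}J=\begin{pmatrix}u&M^{-1}\\-uM&0\end{pmatrix},
\]
so Lemma \ref{riley}(1) gives $\tr WA^{-1}J=uw_{11}-uMw_{12}+M^{-1}w_{21}=uF$.
\end{proof}

\begin{proposition}\label{markoffeq}
There are polynomials $\Phi,G,H\in\Z[u,v]$ with $F=\Phi(u,v)$ and
\begin{equation}\label{meq}
u\Phi^2+vG^2+uvH^2-uv\,\Phi GH=u+v.
\end{equation}
\end{proposition}

\begin{proof}
Consider a word with $i$ letters $T$ and $j$ letters $S$. By \eqref{STtraces} its trace is a polynomial in $\Z[\xi,\eta]$. Replacing $T$ by $-T$ multiplies the trace by $(-1)^i$. It also changes the sign of $\tr T$ and leaves $\tr S$ and $\tr ST^{-1}=0$ as they are. So the polynomial has the parity of $i$ in $\xi$, and in the same way it has the parity of $j$ in $\eta$.

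For $c$ we have $(i,j)\equiv(1,0)\pmod2$. With Lemma \ref{tracec} this shows that $F=\Phi(u,v)$ for some $\Phi\in\Z[u,v]$. The vectors $(i,j)$ of the factors $c'$ and $c''$ from \S\ref{words} form a basis of $\Z^2$, and their sum is the vector of $c$. Modulo $2$ they are therefore $(0,1)$ and $(1,1)$, in some order. Hence the traces of $c'$ and $c''$ are $\eta G$ and $\xi\eta H$, in some order, with $G,H\in\Z[u,v]$.

The right-hand side of \eqref{fricke} takes the same value for $(c',c'')$ as for $(S,T)$. By \eqref{STtraces} that value is $v+u+uv-uv=u+v$. Now \eqref{fricke} for $(c',c'')$ is \eqref{meq}, after changing the sign of $H$ if necessary.
\end{proof}

\begin{remark}
For the trefoil $K(3,1)$ we can take $(\Phi,G,H)=(1-v,\,1,\,-1)$. For the figure-eight knot $K(5,3)$ we can take $(\Phi,G,H)=(1+v-uv,\,1-u,\,1)$.
\end{remark}

\section{Smoothness modulo 2}\label{smooth}

We denote partial derivatives by subscripts. Those of $\Phi$ are taken in the coordinates $(u,v)$, and those of $F$ in the coordinates $(m,u)$. The point of \eqref{meq} is that in characteristic $2$ its three squares behave like constants under differentiation.

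\begin{proposition}\label{units}
In the ring $\F_2[u,v]/(\Phi)$ we have
\[
v^2GH\,\Phi_v=1\qquad\text{and}\qquad G\,(u\Phi_u+v\Phi_v)=H.
\]
In particular, $v$, $\Phi_v$ and $u\Phi_u+v\Phi_v$ are units in this ring.
\end{proposition}

\begin{proof}
Set $\Pi=\Phi GH$. In the domain $\F_2[u,v]$, equation \eqref{meq} reads
\begin{equation}\label{meqtwo}
u\Phi^2+vG^2+uvH^2+uv\Pi=u+v.
\end{equation}
Applying the derivation $v\partial_v$ gives
\[
vG^2+uvH^2+uv\Pi+uv^2\Pi_v=v.
\]
We add this to \eqref{meqtwo} and cancel a factor $u$ to obtain
\begin{equation}\label{first}
\Phi^2+v^2\Pi_v=1.
\end{equation}
The derivation $u\partial_u+v\partial_v$ kills $uv$, so applying it to \eqref{meqtwo} gives
\[
u\Phi^2+vG^2+uv(u\Pi_u+v\Pi_v)=u+v.
\]
We add this to \eqref{meqtwo} and cancel a factor $uv$ to obtain
\begin{equation}\label{second}
H^2+\Pi+u\Pi_u+v\Pi_v=0.
\end{equation}
Modulo $\Phi$ we have $\Pi=0$, $\Pi_u=GH\Phi_u$ and $\Pi_v=GH\Phi_v$. Then \eqref{first} is the first identity of the proposition, and shows that $v$, $G$, $H$ and $\Phi_v$ are units. The second identity follows from \eqref{second} on dividing by $H$.
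\end{proof}

\begin{proof}[Proof of Theorem \ref{mainone}]
The reduced curves $X(K)$ and $Y(K)$ are defined over $\Q$ and have finitely many singular points, so $\chi$ is defined over $\Qbar$. Let $\nu$ be a dyadic valuation, and suppose that $\nu(x^2)\geq0$ at $\chi$. From $m+m^{-1}=x^2-2$ we get $\nu(m)=0$. By Lemma \ref{riley}(2) the coordinate $u$ is then $\nu$-integral, and so is $v$. Proposition \ref{units} gives
\begin{equation}\label{valzero}
\nu(\Phi_v)=\nu(u\Phi_u+v\Phi_v)=0\qquad\text{at }\chi.
\end{equation}
In particular $\Phi_v\neq0$, so $\chi$ is not a singular point of $Y(K)$.

Suppose that $\chi$ is a singular point of $X(K)$. Then both partial derivatives of $\Phi(u,4-x^2-u)$ vanish at $\chi$, so $x\Phi_v=0$ and $\Phi_u=\Phi_v$. It follows that $x=0$, and hence
\[
u\Phi_u+v\Phi_v=(u+v)\Phi_v=4\Phi_v.
\]
This contradicts \eqref{valzero}.

We conclude that $\nu(x^2)<0$, and thus $\nu(M)\neq0$. The last statement follows from Lemma \ref{tree}, applied to the number field generated by the values of $M$ and $u$.
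\end{proof}

To treat the longitude we use the derivation
\[
D=F_u\cdot m\partial_m-mF_m\cdot\partial_u.
\]
It kills $F$, so it is a derivation of $\RR$. At a point where $D$ does not vanish, the fiber of $Z(K)$ is smooth and $D$ spans its tangent line.

\begin{definition}
We define elements of $\RR$ by $\alpha=Dm/m$ and $\beta=DL/L$.
\end{definition}

\begin{proposition}\label{beta}
In $\RR/2\RR$ we have $v\beta=u\Phi_u+v\Phi_v$. Hence $\beta$ is a unit modulo $2$.
\end{proposition}

\begin{proof}
We compute in $\RR/2\RR$, where $m+m^{-1}=u+v$. The chain rule gives $F_u=\Phi_u+\Phi_v$ and $mF_m=(u+v)\Phi_v$. Therefore
\[
\alpha=\Phi_u+\Phi_v,\qquad Du=(u+v)\Phi_v,\qquad Dv=Du+(u+v)\alpha=(u+v)\Phi_u.
\]
Since $e$ is even, \eqref{Leq} shows that $L$ is $vm$ times the square of a unit. Thus $\beta=Dv/v+\alpha$, and
\[
v\beta=(u+v)\Phi_u+v(\Phi_u+\Phi_v)=u\Phi_u+v\Phi_v.
\]
The right-hand side is a unit by Proposition \ref{units}.
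\end{proof}

\begin{proof}[Proof of Theorem \ref{maintwo}]
The first statement holds because $\Phi_v$ is a unit in $\F_2[u,v]/(\Phi)$. The second holds because $DL$ is a unit in $\RR/2\RR$.
\end{proof}

\section{Dehn surgeries}\label{surgery}

\subsection{A criterion for rigidity}

Let $\overline\rho\colon\pi_1(N(n/d))\to\PSL_2(\C)$ be an irreducible representation. Any lifts of $\overline\rho(a)$ and $\overline\rho(b)$ to $\SL_2(\C)$ satisfy the relation $wa=bw$ up to sign, and negating the lift of $b$ changes that sign. So $\overline\rho$ lifts to a representation of $\Gamma$. After conjugation, the lift is the specialization $\rho_0$ of $\rho$ at a zero $(M_0,u_0)$ of $F$. We say that the point $P=(M_0^2,u_0)$ of $Z(K)$ is \emph{associated} to $\overline\rho$. From $\rho_0(\mu^n\lambda^d)=\pm1$ we get
\begin{equation}\label{fill}
m(P)^nL(P)^{2d}=1.
\end{equation}

\begin{lemma}\label{integral}
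Suppose that $n/d$ is not a boundary slope. Then $m(P)$ is an algebraic unit and $u(P)$ is an algebraic integer. Moreover, $\nu(\beta(P))=0$ for every dyadic valuation $\nu$.
\end{lemma}

\begin{proof}
The field $\Q(M_0,u_0)$ is a finite extension of $\Q(M_0)$ by Lemma \ref{riley}(2). If $M_0$ is transcendental, or algebraic but not a unit, then this field has a discrete valuation $\nu$ with $\nu(M_0)\neq0$. By \eqref{fill} and Lemma \ref{tree}, the slope $n/d$ would then be a boundary slope. So $M_0$ is an algebraic unit. The other statements follow from Lemma \ref{riley}(2) and Proposition \ref{beta}.
\end{proof}

\begin{proposition}\label{criterion}
If $n\alpha(P)+2d\beta(P)\neq0$, then $H^1\big(\pi_1(N(n/d)),\Ad\overline\rho\big)=0$.
\end{proposition}

\begin{proof}
We first show that $M_0\neq\pm1$. Extend $D$ to $\RR[M]\otimes\Q$ by $DM=\frac12\alpha M$, and apply it to the last equation of \eqref{periph}. This gives
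\[
g\,Ds+s\,Dg=\tfrac12(\Lambda+\Lambda^{-1})(n\alpha+2d\beta).
\]
At $(M_0,u_0)$ we have $g=0$ and $\Lambda=\pm1$. The right-hand side is nonzero there, so $s\neq0$, as claimed.

Now let $z$ be a cocycle on $\pi_1(N(n/d))$ with values in $\mathfrak{sl}_2(\C)$. Over the ring $\C[\varepsilon]$ with $\varepsilon^2=0$, the formula $\rho_\varepsilon=(1+\varepsilon z)\rho_0$ defines a representation of $\Gamma$ with $\rho_\varepsilon(\mu^n\lambda^d)=\pm1$. As $M_0\neq\pm1$, the conjugate matrices $\rho_\varepsilon(a)$ and $\rho_\varepsilon(b)$ are diagonalizable, with eigenvalues $M_\varepsilon^{\pm1}$ for some $M_\varepsilon\equiv M_0\pmod\varepsilon$. The first standard basis vector lifts to an eigenvector of $\rho_\varepsilon(a)$ with eigenvalue $M_\varepsilon$. The second lifts to an eigenvector of $\rho_\varepsilon(b)$ with eigenvalue $M_\varepsilon^{-1}$. After rescaling one of them, these lifts form a basis in which $\rho_\varepsilon$ is the specialization of $\rho$ at a point $(M_\varepsilon,u_\varepsilon)$.

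The pair $(M_\varepsilon^2,u_\varepsilon)$ is a tangent vector to $Z(K)$ at $P$. The hypothesis implies that $D$ does not vanish at $P$, so this vector equals $tD$ for some $t\in\C$. Evaluating $m^nL^{2d}$ on it gives
\[
1=1+\varepsilon t\,\big(n\alpha(P)+2d\beta(P)\big),
\]
so $t=0$. Thus $\rho_\varepsilon$ is conjugate to $\rho_0$ by a matrix congruent to the identity modulo $\varepsilon$. This means that $z$ is a coboundary.
\end{proof}

\subsection{Rigid slopes}

\begin{proof}[Proof of Theorem \ref{mainthree}]
Suppose that $4$ divides $n$ and that $n/d$ is not a boundary slope. Then $n/2$ is even and $d$ is odd. Let $P$ be associated to an irreducible representation. By Lemma \ref{integral}, every dyadic valuation $\nu$ satisfies $\nu(\alpha(P))\geq0$ and $\nu(\beta(P))=0$. Hence
\begin{equation}\label{unitjac}
\nu\big(\tfrac n2\,\alpha(P)+d\,\beta(P)\big)=0.
\end{equation}
Proposition \ref{criterion} shows that $n/d$ is rigid. Since boundary slopes are integers, this proves (1).

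For (2) we may discard the slope $0$ and the finitely many boundary slopes. Set $\theta=\alpha/\beta$. By Lemma \ref{integral} and Proposition \ref{criterion}, every remaining slope $n/d$ that is not rigid yields an integral point $P$ of $Z(K)$ that satisfies \eqref{fill} and
\begin{equation}\label{thetaeq}
\theta(P)=-2d/n.
\end{equation}
Suppose that there are infinitely many such slopes. Then infinitely many of the points $P$ lie on one irreducible component $C$ of $Z(K)$ over $\Qbar$. They have distinct values of $\theta$, so $\theta$ is a nonconstant rational function on $C$. These values are rational, so the points have bounded degree over $\Q$.

Fix an embedding of $\Qbar$ into $\Qbar_2$. The field $\Q_2$ has only finitely many extensions of each degree, so $C$ and all our points are defined over a single finite extension $E$ of $\Q_2$. The points of $C(E)$ at which $m$ is a unit and $u$ is integral form a compact set. Our points therefore accumulate at a point $P_1$ of this set. By Proposition \ref{beta}, the function $\beta$ does not vanish at $P_1$, so $C$ is smooth there and $L$ is a local analytic coordinate.

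Let $\log$ denote the $2$-adic logarithm on the units of $E$. By \eqref{fill} and \eqref{thetaeq}, the function
\[
\log m-\theta\log L
\]
vanishes at all our points. It is analytic near $P_1$, so it vanishes identically near $P_1$. Applying $D$ gives
\[
0=\alpha-\theta\beta-D\theta\cdot\log L=-D\theta\cdot\log L.
\]
But $D\theta$ is a nonzero rational function on $C$, and $\log L$ has derivative $\beta\neq0$. Neither factor vanishes identically near $P_1$, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainfour}]
Let $P$ be an associated point. By \eqref{fill} it is a solution of the system
\[
F=0,\qquad m^{n/2}L^d=\delta,
\]
for some $\delta\in\{\pm1\}$. If we represent $L$ by the right-hand side of \eqref{Leq}, then both equations have coefficients in $\Z$. Their Jacobian determinant with respect to $m\partial_m$ and $\partial_u$ equals $\pm D(m^{n/2}L^d)$ at $P$. By \eqref{unitjac} this has valuation $0$ for every dyadic valuation.

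Now embed $\Qbar$ into $\Qbar_2$ in any way. By Hensel's lemma, the reduction of $P$ lifts to a solution over an unramified extension of $\Q_2$, and this is its only lift over $\Qbar_2$. So $2$ is unramified in $\Q(m(P),u(P))$.

The trace of an element of $\Gamma$ is a polynomial in $x$ and $u$ with integer coefficients, and is either even or odd in $x$. Its square therefore lies in $\Q(m(P),u(P))$. This proves the first statement. For the holonomy of a hyperbolic manifold, the squares of the traces generate the invariant trace field (see \cite[Ch.~3]{MR}).
\end{proof}

\subsection{Slopes that are not rigid}

We finish by showing that neither of the other residue classes can be added to Theorem \ref{mainthree}(1).

\begin{proposition}\label{examples}
Let $k>1$ be an odd integer with $k\not\equiv1\pmod3$. Then the slope $-12k/(k-1)$ is not rigid for the twist knot $K(4k+1,4k-1)$. In particular, the non-boundary slopes $-15$ for $K(21,19)$ and $-66/5$ for $K(45,43)$ are not rigid.
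\end{proposition}

\begin{proof}
For this knot we have $w=(ab^{-1})^k(a^{-1}b)^k$ and $e=0$. Put $r=2-u$. As in \cite{MPL}, define polynomials in $r$ by $f_0=0$, $f_1=1$ and $f_{j+1}=rf_j-f_{j-1}$, and set $g_j=f_j-f_{j-1}$. The Cayley--Hamilton theorem gives
\[
(AB^{-1})^k=\begin{pmatrix}g_{k+1}&Mf_k\\-uM^{-1}f_k&g_k\end{pmatrix},\qquad
(A^{-1}B)^k=\begin{pmatrix}g_{k+1}&-M^{-1}f_k\\uMf_k&g_k\end{pmatrix}.
\]
Using $g_{k+1}=g_k-uf_k$ and $g_kg_{k+1}+uf_k^2=1$, we find from the definition of $F$ and from \eqref{Leq} that
\[
F=1+vf_kg_{k+1},\qquad L=-v\,m^{-1}f_k^2\,(mg_k-g_{k+1})^2.
\]

We work over $\C[r]/(r^2)$. With $\sigma=(-1)^{(k-1)/2}$, the recursion gives
\[
f_k=\sigma,\qquad g_k=\sigma\big(1+\tfrac{k-1}2r\big),\qquad g_{k+1}=-\sigma\big(1-\tfrac{k+1}2r\big).
\]
Let $\omega=\frac12(-1+\sqrt{-3})$, so that $\omega-\omega^{-1}=(\omega-1)/(\omega+1)=\sqrt{-3}$ and $(\omega+1)^2=\omega$. Take
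\[
m=\omega\big(1+\tfrac{k-1}6\sqrt{-3}\,r\big).
\]
Then $v=r-m-m^{-1}=1+\frac{k+1}2r$, so $F=0$. Substitution into the formula for $L$ gives $L=-(1+k\sqrt{-3}\,r)$. Hence
\[
m^nL^{2d}=\omega^n\Big(1+\tfrac{\sqrt{-3}}6\big(n(k-1)+12dk\big)r\Big).
\]

For $n/d=-12k/(k-1)$ the coefficient of $r$ vanishes, and $3$ divides $n$ because it does not divide $k-1$. So $\Lambda=\pm1$ in \eqref{periph}. As $s$ is a unit, we also have $g=0$. We have thus found a first order deformation of a representation $\pi_1(N(n/d))\to\PSL_2(\C)$. That representation is irreducible, because $uv=2$ at $r=0$. The deformation is not induced by conjugation, because it changes the trace $r$ of $ab^{-1}$. So $n/d$ is not rigid.

The two examples are the cases $k=5$ and $k=11$. Their slopes are not even integers, so they are not boundary slopes.
\end{proof}

The two closed manifolds in these examples are non-Haken by \cite{HT} and hyperbolic by \cite{BW}.

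\end{document}
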